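# An elementary proof of Zarhin's theorem on homomorphisms of abelian varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zarhin proved that two abelian varieties with linearly disjoint $\ell$-torsion fields and small Galois centralizers have no nonzero homomorphisms unless both are supersingular. His proof uses the semisimplicity of Tate modules over finitely generated fields, due to Faltings, Zarhin and Mori. We replace this input by the average of a rank-one operator over a finite group. The resulting proof takes less than a page and works directly over any field. We also shorten the proofs of the two companion theorems on the center of the endomorphism algebra, and slightly strengthen them.

## 1. Results and comparison with earlier proofs

Let $K$ be a field with absolute Galois group $G_K$, and let $\ell\ne\operatorname{char}K$ be a prime. Homomorphisms, isogenies and simple factors of abelian varieties are taken over $\bar K$. We write $\operatorname{Hom}^0=\operatorname{Hom}\otimes\mathbb Q$ and $\operatorname{End}^0=\operatorname{End}\otimes\mathbb Q$. An abelian variety is *supersingular* if it is isogenous to a product of supersingular elliptic curves.

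Our main purpose is to give a simple proof of the title theorem of Zarhin's paper *Homomorphisms of abelian varieties*.

**Theorem A** ([Z05, Theorem 2.1]). *Let $X,Y$ be abelian varieties of positive dimension over $K$. Suppose that*

* (i) *$K(X[\ell])$ and $K(Y[\ell])$ are linearly disjoint over $K$;*
* (ii) *$\operatorname{End}_{G_K}(X[\ell])=\mathbb F_\ell$;*
* (iii) *$\operatorname{End}_{G_K}(Y[\ell])$ is a field.*

*Then either $\operatorname{Hom}(X,Y)=0$ and $\operatorname{Hom}(Y,X)=0$, or $\operatorname{char}K>0$ and both $X$ and $Y$ are supersingular.*

We also prove the two main results of [Z05] about a single abelian variety $X/K$ of dimension $g>0$. Let $\mathcal G$ be a subgroup of $\operatorname{Gal}(K(X[\ell])/K)$, and put

$$A=\operatorname{End}^0(X),\qquad L=K(X[\ell])^{\mathcal G},\qquad n=\begin{cases}\ell&\text{if $\ell$ is odd},\\ 4&\text{if }\ell=2.\end{cases}$$

Let $r$ be the number of simple factors of the semisimple algebra $A$. Thus $r=1$ exactly when the center of $A$ is a field.

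**Theorem B** (cf. [Z05, Theorem 1.5]). *Suppose that $\operatorname{End}_{\mathcal G}(X[\ell])$ is a field. Then either $r=1$, or both of the following hold.*

1. *The integer $r$ divides $g$, and $\mathcal G$ has a subgroup of index $r/2^j>1$ for some $j\ge0$. If $\ell$ is odd, then $j=0$.*
2. *There are a field $L\subset F\subset K(X[n])$ with $[F:L]=r$ and an abelian variety $Y/F$ of dimension $g/r$ such that $\operatorname{End}^0(Y)$ is simple, $A\cong\operatorname{End}^0(Y)^r$, and $X$ is isogenous to $\operatorname{Res}_{F/L}Y$. In particular, $X$ is isogenous to a product of abelian varieties of dimension $g/r$.*

**Theorem C** (cf. [Z05, Theorem 1.6]). *Suppose that $\operatorname{End}_{\mathcal G}(X[\ell])=\mathbb F_\ell$, and that $\mathcal G$ has no subgroup of index $2$ and no proper normal subgroup of index dividing $g$. Then either $r>2$ and both assertions of Theorem B hold, or all of the following hold.*

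1. *The center of $A$ is $\mathbb Q$, and $A\cong M_d(D)$, where $D$ is $\mathbb Q$ or a quaternion algebra over $\mathbb Q$.*
2. *The algebra $D$ is unramified at every prime not dividing $|\mathcal G|$.*
3. *Suppose that $A\neq\mathbb Q$ and that $\mathcal G$ is quasi-simple, that is, perfect with simple quotient by its center $Z$. Then some finite perfect subgroup of $A^\times$ surjects onto $\mathcal G/Z$.*

### Earlier proofs

Zarhin [Z03] first proved Theorem A, by an elementary argument, when $X[\ell]$ and $Y[\ell]$ are simple Galois modules. To remove this assumption, [Z05] descends to a finitely generated field and invokes the semisimplicity of Tate modules. That theorem is due to Faltings in characteristic $0$, Zarhin in odd characteristic, and Mori in characteristic $2$. Chevalley's theorem on tensor products of semisimple representations is then applied.

The generalization in [Z06] again rests on complete reducibility. I know of no earlier proof of the full Theorem A that avoids the semisimplicity theorem.

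For Theorems B and C, the case $\ell=2$ is treated in [Z05] by passing to an auxiliary field attached to a minimal cover of $\mathcal G$. The later survey [Z17] also uses minimal covers. The proof of Theorem C in [Z05] further uses the Feit–Thompson theorem, universal central extensions, and the splitting of $q$-adic group algebras.

### What is new

* **Theorem A** is proved with no semisimplicity theorem for Galois representations, no theorem of Chevalley, and no descent to finitely generated fields. The operator (2) below replaces all three.
* **Theorem B** is proved without minimal covers. As a result, for $\ell=2$ the field $L$ is the fixed field of $\mathcal G$ itself, whereas [Z05] allows an extension of it.
* **Theorem C** is proved without minimal covers or the three further tools just listed. Assertion 2 no longer requires $\mathcal G$ to be perfect.

Some elementary steps are retained from earlier work and reproved here. The lemma in §2 is a reduction argument going back to Ribet and Mori (see [Z17]). Steps 1 and 3 in §3, the action on central idempotents in §4, and the outline of assertions 1 and 3 in §5 follow [Z03, Z05]. Averaging a rank-one operator is the classical device behind Schur's orthogonality relations.

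## 2. Preliminaries

Write $T_\ell X$ for the Tate module and $V_\ell X=T_\ell X\otimes\mathbb Q_\ell$. The Galois group acts on maps by ${}^\sigma f=\sigma f\sigma^{-1}$. We use the following textbook facts.

**(F1)** Every abelian variety is isogenous to a product of simple ones, and a nonzero homomorphism between simple ones is an isogeny [Mu, §19].

**(F2)** The group $\operatorname{Hom}(X,Y)$ is free of finite rank, and its elements are all defined over one finite Galois extension of $K$. The natural Galois-equivariant map

$$\operatorname{Hom}^0(X,Y)\otimes_{\mathbb Q}\mathbb Q_\ell\longrightarrow\operatorname{Hom}_{\mathbb Q_\ell}(V_\ell X,V_\ell Y)\tag{1}$$

is injective. Elements of $\operatorname{End}^0(X)$ have rational determinant on $V_\ell X$. See [Mu, §19] and [La, Ch. II].

**(F3)** (Albert; [Mu, §21].) Let $B$ be simple. The center of $\operatorname{End}^0(B)$ is a totally real field or a CM field, and its maximal totally real subfield has degree dividing $\dim B$. If the center is $\mathbb Q$, then $\operatorname{End}^0(B)$ is $\mathbb Q$ or a quaternion algebra.

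**(F4)** If the endomorphism algebra of an elliptic curve is a quaternion algebra, then the characteristic is positive and the curve is supersingular [Sm, III.9 and V.3].

**Lemma.** *Let a group $S$ act linearly on a free $\mathbb Z_\ell$-module $T$ of finite rank, and put $V=T\otimes\mathbb Q_\ell$. Suppose that $k=\operatorname{End}_S(T/\ell T)$ is a field. Then every nonzero element of $\operatorname{End}_S(V)$ is invertible. If $k=\mathbb F_\ell$, then $\operatorname{End}_S(V)=\mathbb Q_\ell$.*

*Proof.* The ring $R=\operatorname{End}_S(T)$ is a lattice in $\operatorname{End}_S(V)$. Reduction embeds $R/\ell R$ in $k$, since $\psi$ commutes with $S$ whenever $\ell\psi$ does. After scaling by a power of $\ell$, a nonzero element of $\operatorname{End}_S(V)$ lies in $R\setminus\ell R$. Its reduction is then invertible, so its determinant is nonzero. If $k=\mathbb F_\ell$, then $R$ has rank one. ∎

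## 3. Proof of Theorem A

Put $W=\operatorname{Hom}_{\mathbb Q_\ell}(V_\ell X,V_\ell Y)$.

**Step 1. Every nonzero $G_K$-endomorphism of $W$ is invertible.**

The lattice $\operatorname{Hom}_{\mathbb Z_\ell}(T_\ell X,T_\ell Y)$ has reduction $\overline W=X[\ell]^*\otimes Y[\ell]$, and

$$\operatorname{End}(\overline W)=\operatorname{End}(X[\ell]^*)\otimes\operatorname{End}(Y[\ell]).$$

The subgroup $G_{K(Y[\ell])}$ acts trivially on the second factor. By (i), it has the same image in $\operatorname{GL}(X[\ell])$ as $G_K$. By (ii) and transposition, its invariants in the first factor are therefore the scalars. So its invariants in $\operatorname{End}(\overline W)$ are $1\otimes\operatorname{End}(Y[\ell])$, and

$$\operatorname{End}_{G_K}(\overline W)=1\otimes\operatorname{End}_{G_K}(Y[\ell]).$$

This is a field by (iii), so the Lemma applies.

**Step 2. Either both Hom groups vanish, or (1) is bijective.**

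If $X$ and $Y$ have no common simple factor, both Hom groups vanish by (F1). Otherwise choose isogenies $X\sim B\times X'$ and $Y\sim B\times Y'$ with $B\ne0$. Let $u\in\operatorname{Hom}^0(X,Y)$ and $v\in\operatorname{Hom}^0(Y,X)$ be the identity on $B$ and zero on the other factor. Then $\operatorname{tr}(v\circ u)=2\dim B$ on $V_\ell X$.

Let $\Delta$ be the Galois group of a finite Galois extension of $K$ over which $u$ and $v$ are defined. Define $\Phi:W\to W$ by

$$\Phi(f)=\sum_{\sigma\in\Delta}\operatorname{tr}({}^\sigma v\circ f)\;{}^\sigma u .\tag{2}$$

This operator commutes with $G_K$. Indeed, the trace is invariant under conjugation, so for $\tau\in G_K$,

$${}^\tau(\Phi(f))=\sum_{\sigma\in\Delta}\operatorname{tr}({}^{\tau\sigma}v\circ{}^\tau f)\;{}^{\tau\sigma}u=\Phi({}^\tau f).$$

Each summand of (2) is a rank-one operator on $W$ with trace $\operatorname{tr}({}^\sigma v\circ{}^\sigma u)=2\dim B$. Hence

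$$\operatorname{tr}\Phi=2|\Delta|\dim B\neq0\quad\text{in }\mathbb Q_\ell .$$

By Step 1, $\Phi$ is invertible. Its image lies in the span of the elements ${}^\sigma u\in\operatorname{Hom}^0(X,Y)$, so these span $W$. Thus the injection (1) is bijective.

**Step 3. If (1) is bijective, then $X$ and $Y$ are supersingular.**

Decompose $X$ and $Y$ into simple factors up to isogeny. The map (1) is the direct sum of the corresponding maps for all pairs consisting of a factor of $X$ and a factor of $Y$. Each of these maps is therefore bijective. In particular, each such pair admits a nonzero homomorphism, so all the factors are isogenous to one simple variety $B$.

For $D=\operatorname{End}^0(B)$ we obtain

$$D\otimes\mathbb Q_\ell\cong\operatorname{End}_{\mathbb Q_\ell}(V_\ell B).$$

So $D$ has center $\mathbb Q$ and dimension $4(\dim B)^2$. By (F3), $\dim B=1$ and $D$ is a quaternion algebra. By (F4), $\operatorname{char}K>0$ and $B$ is supersingular. Hence so are $X$ and $Y$. ∎

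## 4. Proof of Theorem B

Put $G=G_L$. Let $\rho:G\twoheadrightarrow\mathcal G$ be the action on $X[\ell]$, and let $N$ be its kernel. For a subgroup $S\subset G$ of finite index,

$$[G:S]=[\mathcal G:\rho(S)]\,[N:N\cap S].\tag{3}$$

Applying the Lemma to $T_\ell X$ and using (F2) gives the following statement.

> **(∗)** If $\rho(S)=\mathcal G$, then the only nonzero idempotent in $A^S$ is $1$. If moreover $\operatorname{End}_{\mathcal G}(X[\ell])=\mathbb F_\ell$, then $A^S=\mathbb Q$.

We also need Silverberg's observation [Sb] that $G_{K(X[n])}$ acts trivially on $A$. Indeed, if $\sigma$ fixes $X[n]$ and $u\in\operatorname{End}(X)$, then ${}^\sigma u-u$ kills $X[n]$ and so is divisible by $n$. Thus $\sigma$ acts on the lattice $\operatorname{End}(X)$ by a matrix of finite order congruent to $1$ modulo $n\ge3$. By Minkowski's lemma, such a matrix is the identity.

Suppose that $r>1$. The group $G$ permutes the primitive central idempotents $e_1,\dots,e_r$ of $A$. The sum over an orbit is a nonzero invariant idempotent, so it equals $1$ by (∗). Hence the action is transitive, and the stabilizer $S$ of $e_1$ has index $r$. Since $S$ fixes $e_1\ne1$, a second application of (∗) gives $\rho(S)\neq\mathcal G$.

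As $S$ contains $G_{K(X[n])}$, the index $[N:N\cap S]$ divides $[K(X[n]):K(X[\ell])]$. This degree is $1$ for odd $\ell$ and a power of $2$ for $\ell=2$. By (3), $\rho(S)$ has index $r/2^j>1$ in $\mathcal G$, with $j=0$ for odd $\ell$.

Let $F$ be the fixed field of $S$. Then $L\subset F\subset K(X[n])$ and $[F:L]=r$. Choose $m>0$ with all $me_i\in\operatorname{End}(X)$, and put $X_i=(me_i)(X)$. By (F1), $X\sim\prod X_i$, and $\operatorname{End}^0(X_i)=e_iA$ is simple.

The subvariety $Y=X_1$ is defined over $F$, and its conjugates over $L$ are $X_1,\dots,X_r$. They all have the same dimension, which must be $g/r$, and they have isomorphic endomorphism algebras. Over $\bar K$ their product is $\operatorname{Res}_{F/L}Y$. ∎

## 5. Proof of Theorem C

Keep the notation $G$ and $\rho$. If $r=2$, Theorem B gives a subgroup of index $2$ in $\mathcal G$, which is excluded. If $r>2$, Theorem B gives the first alternative. So assume that $r=1$.

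**Assertion 1.** Let $S$ be a normal subgroup of $G$ whose index divides $g$ or $2$. By (3) and the hypotheses on $\mathcal G$, we have $\rho(S)=\mathcal G$. Hence $A^S=\mathbb Q$ by (∗).

Let $C$ be the center of $A$ and $C^+$ its maximal totally real subfield. The kernel of the action of $G$ on $C^+$ has index dividing $[C^+:\mathbb Q]$, which divides $g$ by (F3). Hence $C^+=\mathbb Q$. Now $[C:\mathbb Q]\le2$, and the same argument applied to $C$ gives $C=\mathbb Q$. The description $A\cong M_d(D)$ follows from (F3).

**A finite subgroup of $A^\times$.** By the Skolem–Noether theorem, $\operatorname{Aut}(A)=A^\times/\mathbb Q^\times$. The determinant on $V_\ell X$ therefore gives a homomorphism

$$G\longrightarrow A^\times/\mathbb Q^\times\xrightarrow{\ \det\ }\mathbb Q^\times/(\mathbb Q^\times)^{2g}.$$

From now on let $S$ be its kernel. The finite group $\mathcal G/\rho(S)$ is abelian and killed by $2g$. By hypothesis it has no quotient of prime order dividing $2g$, so it is trivial.

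Let $\Gamma$ be the finite image of $S$ in $A^\times/\mathbb Q^\times$. Then $A^\Gamma=\mathbb Q$ by (∗). By the definition of $S$, the group

$$\Pi=\{a\in A^\times:\ \det a=1,\ a\mathbb Q^\times\in\Gamma\}$$

maps onto $\Gamma$. The kernel is $\{\pm1\}$, so $\Pi$ is finite.

**Assertion 2.** Let $q$ be a prime not dividing $|\mathcal G|$. We first check that $q\nmid|\Gamma|$. The order of $\Gamma$ divides $[K(X[n]):L]$. This degree is $|\mathcal G|$ for odd $\ell$, and $|\mathcal G|$ times a power of $2$ for $\ell=2$. So it suffices to show that $|\mathcal G|$ is even when $\ell=2$.

Take $x\in\operatorname{End}_{\mathbb F_2}(X[2])$ of trace $1$. The sum $\sum_{\gamma\in\mathcal G}\gamma x\gamma^{-1}$ commutes with $\mathcal G$, so it is a scalar. Its trace is $0$ because $X[2]$ has even dimension. Its trace is also $|\mathcal G|$ modulo $2$, so $|\mathcal G|$ is even.

Now suppose that $D\otimes\mathbb Q_q$ is a quaternion division algebra. Its valuation ring $\mathcal O$ is a noncommutative principal ideal domain with residue field $\mathcal O/\mathfrak p=\mathbb F_{q^2}$ [Re, §§13–14]. The right $\mathcal O$-lattice $\sum_{a\in\Pi}a\mathcal O^d$ is $\Pi$-stable and free of rank $d$. After a change of basis, we may thus assume that $\Pi\subset\operatorname{GL}_d(\mathcal O)$.

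Choose $z\in\mathcal O$ whose residue is not in $\mathbb F_q$, and put

$$w=\frac1{|\Gamma|}\sum_{a\in\Pi/\{\pm1\}}a\,(zI)\,a^{-1}\in M_d(\mathcal O).$$

The matrix $zI$ is central modulo $\mathfrak p$, so $w\equiv zI\pmod{\mathfrak p}$. But $w$ lies in $(A\otimes\mathbb Q_q)^\Gamma=\mathbb Q_qI$, hence in $\mathbb Z_qI$. This contradicts the choice of $z$. So $D$ is unramified at $q$.

**Assertion 3.** Let $S_0$ be the kernel of $S\to\Gamma$. Since $A^{S_0}=A\ne\mathbb Q$, statement (∗) shows that $\rho(S_0)$ is a proper normal subgroup of $\rho(S)=\mathcal G$. It lies in $Z$: otherwise $\mathcal G=Z\rho(S_0)$, and the perfect group $\mathcal G$ would have a nontrivial abelian quotient. We obtain surjections

$$\Pi\twoheadrightarrow\Gamma=S/S_0\twoheadrightarrow\mathcal G/Z.$$

The last term of the derived series of $\Pi$ is a finite perfect subgroup of $A^\times$. It still surjects onto $\mathcal G/Z$, because $\mathcal G/Z$ is perfect. ∎
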